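\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\computationproblem}[3]{\begin{center}\begin{tabular}{rp{11.5cm}}
{\bf Problem:}&#1\\ {\bf Input:}&#2\\ {\bf Output:}&#3\end{tabular}\end{center}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vreal}{\textsc{VertexReal}}
\newcommand{\ereal}{\textsc{EdgeReal}}
\newcommand{\aext}{\textsc{AnchoredExt}}

\title{Finding Representations by Paths in a Tree\\in Linear Time}
\author{Claude}
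\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path graphs are the intersection graphs of paths in a tree. They lie between interval graphs and
chordal graphs, both of which have been recognizable in linear time since 1976, but the best
established bound for path graphs is $\Oh(nm)$. We recognize path graphs, and construct their
representations, in time $\Oh(n+m)$.

We prove two more general results. Given a set system, one can decide in linear time whether its
elements can be made the vertices of a tree in which every set is a path. The same holds when the
elements are to be the edges of the tree. The second problem is the classical graph realization
problem, for which the algorithms of Fujishige (1980) and of Bixby and Wagner (1988) take almost
linear time. Thus graphic matroids and network matrices can be recognized in linear time.

We also get linear-time algorithms for directed path graphs, and for extending a partial path
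representation by new branches when the vertices using each node of the given tree are prescribed.
\end{abstract}

\section{Introduction}

Many graph classes are defined by \emph{intersection representations}: each vertex receives a set of
a prescribed shape, and two vertices are adjacent exactly when their sets meet. The first algorithmic
question about such a class is its \emph{recognition}. A more demanding one is the \emph{partial
representation extension}~\cite{kkv}, in which a part of the representation is fixed in advance.

Klav\'{\i}k, Kratochv\'{\i}l, Otachi and Saitoh~\cite{kkos} studied both questions for four classes
represented in trees: proper interval graphs, interval graphs, path graphs and chordal graphs. Their
input includes a tree $T'$ which may be modified in one of four ways. Many of the resulting problems
are \textsf{NP}-complete; for later work on prescribed trees see~\cite{ctvz,cghk}. All the cases which
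they show to be polynomial are solved in linear time, except for those which amount to recognizing
path graphs.

In this paper, we remove this exception. We do so by solving in linear time the two basic problems of
realizing a family of sets as paths in a tree.

\subsection{Path Graphs and Their Recognition}

A \emph{path representation} of a graph $G$ consists of a tree $T$ and of paths $R_v$ in $T$, for $v
\in V(G)$, such that distinct $u$ and $v$ are adjacent if and only if $R_u$ and $R_v$ share a node. If
it exists, $G$ is a \emph{path graph}. If in addition $T$ can be oriented so that all $R_v$ are
directed paths, $G$ is a \emph{directed path graph}. Requiring $T$ to be a path gives interval graphs,
and allowing arbitrary subtrees gives chordal graphs. These two classes are recognized in time
$\Oh(n+m)$~\cite{bl,rtl}.

Gavril~\cite{gavril} recognized path graphs in time $\Oh(n^4)$, and Monma and Wei~\cite{mw}
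characterized them by clique separators. Sch\"affer~\cite{schaffer} reached the time $\Oh(nm)$. The
later algorithms of Chaplick~\cite{chaplick} and Balzotti~\cite{balzotti} do not improve this worst
case. Directed path graphs reduce to path graphs~\cite{cglt}. For the smaller class of rooted directed
path graphs, a linear-time algorithm is due to Dietz~\cite{dietz}.

Dahlhaus and Bailey~\cite{db} announced linear-time recognition of path graphs in an extended abstract
in 1996. To our knowledge no full version has appeared, and later authors do not regard the algorithm
as established; see~\cite{chaplick,balzotti}. We do not rely on it.

\subsection{Realizations of Set Systems}

A \emph{set system} $(X,\calP)$ is a finite set $X$ with a family $\calP$ of non-empty subsets,
repetitions allowed. Its \emph{size} is $N = |X| + \sum_{P \in \calP} |P|$.

\computationproblem{\vreal}{A set system $(X,\calP)$.}
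{A \emph{vertex realization}, i.e., a tree with the vertex set $X$ in which every $P \in \calP$ induces
a path, or the answer that none exists.}

\computationproblem{\ereal}{A set system $(X,\calP)$.}
{An \emph{edge realization}, i.e., a tree with the edge set $X$ in which every $P \in \calP$ forms a
path, or the answer that none exists.}

When $X \in \calP$, both become the consecutive ones problem, solved in linear time by Booth and
Lueker~\cite{bl}. The problem \vreal\ is also known as the consecutive retrieval problem for
trees~\cite{sw} and as the search for a path-based tree support~\cite{bcps}. Swaminathan and
Wagner~\cite{sw} solve it in time $\Oh(|X|^2|\calP|)$.

The problem \ereal\ is the \emph{graph realization} problem. A binary matroid represented by $[I \mid
A]$ is graphic if and only if the supports of the non-zero columns of $A$ have an edge realization.
Tutte~\cite{tutte} gave a polynomial algorithm, and Bixby and Cunningham~\cite{bc} applied it to detect
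network structure in linear programs. The fastest algorithms we know of are by
Fujishige~\cite{fujishige} and by Bixby and Wagner~\cite{bw}. They take time $\Oh(N\alpha(N,|X|))$,
where $\alpha$ is the inverse Ackermann function.

\subsection{Our Results}

All our algorithms are deterministic and run on the word RAM. Table~\ref{tab:results} compares them
with the previous bounds.

\begin{theorem} \label{thm:vertex}
The problem \vreal\ can be solved in time $\Oh(N)$.
\end{theorem}

\begin{theorem} \label{thm:edge}
The problem \ereal\ can be solved in time $\Oh(N)$.
\end{theorem}

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
Problem & Previous bound & This paper\\
\hline
Path graphs & $\Oh(nm)$ \cite{schaffer} (see also \cite{db}) & $\Oh(n+m)$\\
Directed path graphs & $\Oh(nm)$ \cite{schaffer,cglt} & $\Oh(n+m)$\\
\vreal & $\Oh(|X|^2|\calP|)$ \cite{sw} & $\Oh(N)$\\
\ereal, graphic matroids, network matrices & $\Oh(N\alpha(N,|X|))$ \cite{fujishige,bw} & $\Oh(N)$\\
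\hline
\end{tabular}
\caption{The complexity of finding representations by paths in a tree.}
\label{tab:results}
\end{table}

\begin{corollary} \label{cor:path}
Path graphs and directed path graphs can be recognized, and their representations constructed, in time
$\Oh(n+m)$.
\end{corollary}

Theorem~\ref{thm:vertex} says more than this corollary, since the intersection graph of $\calP$ may
have $\Omega(N^2)$ edges.

\begin{corollary} \label{cor:network}
Given the list of non-zero entries of a matrix $A$, one can decide in linear time whether $A$ is a
network matrix, and for a binary $A$ whether $[I \mid A]$ represents a graphic matroid.
\end{corollary}

\heading{Partial Representations.}
It is \textsf{NP}-complete to extend a partial path representation when branches may be added to the
given tree $T'$~\cite{kkos}. We show that the difficulty lies entirely in deciding which vertices use
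the nodes of $T'$.

\computationproblem{\aext}
{A graph $G$, a set $W \subseteq V(G)$ of pre-drawn vertices, a possibly empty tree $T'$, and a set
$K_t \subseteq V(G)$ for each node $t$ of $T'$.}
{A path representation of $G$ in a tree $T \supseteq T'$ with $K_t = \{v \mid t \in R_v\}$ for all $t
\in V(T')$ and $R_v \subseteq T'$ for all $v \in W$, if it exists.}

\begin{corollary} \label{cor:ext}
The problem \aext\ can be solved in time linear in the size of its input.
\end{corollary}

\subsection{Two Related Techniques}

The first technique is the decomposition into bridges, used by Tutte~\cite{tutte} for matroids and by
Monma and Wei~\cite{mw} for path graphs. One solves the bridges of a separator recursively and then
colors them so that conflicting bridges get different colors. Our \emph{arrangements} are a form of
these colorings. The idea that the maximal bridges leave only two colors for every other bridge comes
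from Apollonio and Balzotti~\cite{ab}.

The second technique is Dahlhaus's computation of the overlap components of a set
family~\cite{dahlhaus}, in the version of Charbit et al.~\cite{charbit}. We adapt it in
Lemma~\ref{lem:sparse}, so that the conflicts never have to be listed.

The usual recursion spends linear time on each separator. We instead compute the whole hierarchy of
bridges in advance, in such a way that all the local problems together have linear size. For \ereal,
the hierarchy comes from a breadth-first search, and the local problem splits into an arrangement
problem and consecutive ones problems.

\section{Preliminaries}

\heading{Notation.}
For a graph $G$, we write $n$ and $m$ for the numbers of its vertices and edges. The symmetric
difference of sets is denoted by $\sd$. In rooted trees, the root is at the top. For a statement
$\varphi$, the value $[\varphi]$ is $1$ if $\varphi$ holds and $0$ otherwise.

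\heading{Connected Systems.}
The \emph{incidence graph} of $(X,\calP)$ joins each set to its elements. In a realization of either
kind, the elements of one component of this graph form a subtree. Conversely, realizations of the
components can be joined, by new edges or by identifying vertices. So we assume that the incidence
graph is connected and that $\calP \ne \emptyset$.

\heading{Tools.}
We use the following known algorithms.
\begin{itemize}
\item Words of total length $M$ over $\{1,\dots,M\}$ can be sorted lexicographically in time
$\Oh(M)$~\cite{ahu}.
\item After linear preprocessing of an array, the minimum of any range can be found in constant
time~\cite{bf}.
\item For a set system, one can find in linear time a linear order of $X$ in which every set is
consecutive, or decide that there is none~\cite{bl}.
\item For a set system, one can find in linear time a tree on $X$ in which every set induces a
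connected subgraph, or decide that there is none~\cite{ty}.
\end{itemize}
We apply them to many small subproblems. The objects of a subproblem of size $M$ are first renamed to
$1,\dots,\Oh(M)$, using global arrays which are cleaned after each use. This takes time $\Oh(M)$.

\section{Arrangements} \label{sec:arr}

Both algorithms cut the instance into a center and several parts, and solve the parts separately. Each
part is then attached either to the center or to another part. In this section, we show how to choose
the attachments.

\subsection{Structural Results}

A \emph{piece system} consists of a finite set $L$ and of \emph{pieces} $1,\dots,d$. The piece $i$ has
a non-empty \emph{support} $S_i \subseteq L$, which is partitioned into \emph{atoms}. We say that $i$
\emph{carries} the members of $S_i$. The size of the system is $M = |L| + \sum_i |S_i|$. In our
applications, $L$ consists of the paths visiting the center, $S_i$ of those entering the $i$-th part,
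and an atom of those which coincide in this part.

We write $i \preceq j$ if $S_i$ is contained in an atom of $j$. This relation is transitive. An
\emph{arrangement} is a tree on $\{0,1,\dots,d\}$, rooted at $0$, with the following properties.
\begin{enumerate}
\item[(A1)] If the parent of $i$ is $j \ne 0$, then $i \preceq j$.
\item[(A2)] Each $P \in L$ is carried by at most two children of the root, and by at most one child of
any other vertex.
\end{enumerate}
A \emph{branch} consists of a child of the root and all its descendants. The pieces carrying $P$ form
at most two downward paths, each starting at a child of the root. So they lie in at most two branches,
and two of them in the same branch are comparable in $\preceq$.

\heading{Conflicts.}
Two distinct pieces are \emph{in conflict} if they are incomparable and their supports intersect. Such
pieces lie in different branches of every arrangement.

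We number the pieces by non-increasing $|S_i|$, and among supports of equal size we put first those
with a single atom. If $j<i$ and $j \preceq i$, then the supports are equal and both pieces have a
single atom. Hence \emph{comparable pieces $j<i$ always satisfy $i \preceq j$.}

We say that $j$ \emph{separates} $P$ and $P'$ if it carries exactly one of them, or if they lie in
different atoms of $j$. By the previous paragraph,
\begin{equation} \label{eq:conflict}
\text{pieces $j<i$ are in conflict if and only if $j$ separates two members of $S_i$.}
\end{equation}

\heading{Top Pieces.}
A piece $i$ is a \emph{top piece} if there is no $j<i$ with $i \preceq j$. Two top pieces with
intersecting supports are in conflict. For a top piece, put $u(i)=i$. For any other piece, fix a top
piece $u(i)<i$ with $i \preceq u(i)$; it exists by transitivity.

For Section~\ref{sec:edge}, we allow some pieces to be declared \emph{pinned}. An arrangement is
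\emph{good} if each pinned piece $i$ lies in the same branch as $u(i)$. Consider these equations over
$\mathrm{GF}(2)$:
\begin{align}
x_i + x_j &= [u(i)=u(j)] &&\text{if $i$ and $j$ are in conflict,} \label{eq:pair}\\
x_i &= 0 &&\text{if $i$ is a top piece or a pinned piece.} \label{eq:single}
\end{align}

\begin{lemma} \label{lem:equations}
A good arrangement exists if and only if every $P \in L$ is carried by at most two top pieces and the
equations \eqref{eq:pair} and \eqref{eq:single} have a solution.
\end{lemma}

\begin{proof}
Take a good arrangement. Top pieces carrying $P$ lie in different branches, so there are at most two of
them. Put $x_i=0$ if $i$ lies in the branch of $u(i)$, and $x_i=1$ otherwise. Then~\eqref{eq:single}
holds. Let $i$ and $j$ be in conflict and let both carry $P$. Their branches are different, and they
are the only two branches carrying $P$. The pieces $u(i)$ and $u(j)$ carry $P$ too. If $u(i)=u(j)$,
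exactly one of $i$ and $j$ shares a branch with this piece. Otherwise $u(i)$ and $u(j)$ lie in
different branches, and so $x_i=x_j$. This gives~\eqref{eq:pair}.

Conversely, let $x$ be a solution. For each $P$, label the top pieces carrying $P$ by distinct values
from $\{0,1\}$. For $P \in S_i$, let $s(P,i)$ be the sum of $x_i$ and the label of $u(i)$. Whenever $P
\in S_i \cap S_j$, we have
$$s(P,i)+s(P,j) = x_i+x_j+[u(i) \ne u(j)],$$
and the right side does not depend on $P$. Call $i$ and $j$ \emph{aligned} if their supports intersect
and this value is $0$. By~\eqref{eq:pair}, aligned pieces are not in conflict. So if $j<i$ are aligned,
then $i \preceq j$, and in particular $S_i \subseteq S_j$.

For each $P$, split the pieces carrying $P$ into two increasing lists according to $s(P,\cdot)$. For
every $P \in S_i$, the pieces preceding $i$ in its list are exactly the pieces $j<i$ aligned with $i$.
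Thus the immediate predecessor of $i$ does not depend on $P$. We make it the parent of $i$, and we use
the root if there is no predecessor. Then (A1) holds, and the two lists of $P$ witness (A2). A pinned
piece $i$ has $x_i=x_{u(i)}=0$, so it shares a list with $u(i)$, and hence also a branch.
\end{proof}

In the constructed arrangement, parents precede their children. Therefore every top piece is a child of
the root.

\subsection{The Linear-Time Algorithm}

The graph of conflicts may have quadratically many edges. To solve~\eqref{eq:pair}, a sparse subgraph
is enough.

\begin{lemma} \label{lem:sparse}
In time $\Oh(M)$, we can construct a spanning subgraph of the conflict graph which has the same
components.
\end{lemma}

\begin{proof}
Let $\mu(i)$ be the least $j<i$ in conflict with $i$, or $\infty$ if there is none. We first compute
these values.

Assign to $P \in L$ the vector whose $j$-th coordinate is the atom of $j$ containing $P$, or a symbol
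larger than all atoms if $P \notin S_j$. A piece $j$ separates two members of $L$ exactly when their
vectors differ in the $j$-th coordinate. We sort $L$ lexicographically by these vectors. To do it in
time $\Oh(M)$, we encode $P$ by the word listing the pairs $(j,\text{atom})$ with $P \in S_j$ by
increasing $j$, followed by an end marker larger than all pairs. For each two neighbors in the sorted
order, we scan their words and store the least piece separating them, or $\infty$.

Let $p_i$ and $q_i$ be the first and the last member of $S_i$ in this order. If their vectors have a
common prefix, all vectors between them have this prefix as well. So the least piece separating two
members of $S_i$ is the least piece separating $p_i$ and $q_i$. It is the minimum of the stored values
between $p_i$ and $q_i$. By~\eqref{eq:conflict}, one range query gives $\mu(i)$. If $\mu(i)$ is finite,
it separates $p_i$ and $q_i$.

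For $P \in S_k$, let $g(P,k)$ be the piece $g>k$ carrying $P$ with the least $\mu(g)$, breaking ties by
the largest $g$. It is undefined if no later piece carries $P$. One backward scan of the pieces
carrying $P$ finds all these values. The subgraph has the following edges.
\begin{itemize}
\item For each $i$ with $\mu(i)<\infty$, take the edge $\{i,\mu(i)\}$.
\item For each $P \in S_k$ such that $g=g(P,k)$ is defined and $\mu(g)<k$, take the edge $\{k,\mu(g)\}$
if $p_g,q_g \in S_k$, and the edge $\{k,g\}$ otherwise.
\end{itemize}
We group the membership tests by $k$ and answer them by marking $S_k$. So the total time is $\Oh(M)$.

All these edges are conflicts by~\eqref{eq:conflict}. Indeed, if $p_g,q_g \in S_k$, then $\mu(g)$
separates two members of $S_k$. Otherwise $k$ separates $P \in S_g$ from $p_g$ or from $q_g$. Note also
that $k$ is connected to $g=g(P,k)$ in the subgraph whenever $\mu(g) \le k$.

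It remains to prove that the ends of every conflict are connected. We show more generally, by induction
on $i-k$, that pieces $k<i$ are connected if they carry a common $P$ and $\mu(i) \le k$. Let
$g=g(P,k)$. Then $\mu(g) \le \mu(i) \le k$, so $k$ is connected to $g$. If $g=i$, we are done. If
$g>i$, then $g(P,i)=g$ and $\mu(g)<i$, so $i$ is connected to $g$. If $g<i$, then $\mu(i)<g$, and the
induction hypothesis applies to $g$ and $i$.
\end{proof}

\begin{proposition} \label{prop:arr}
In time $\Oh(M)$, we can choose the pieces $u(i)$, and either decide that no good arrangement exists or
find one in which every top piece is a child of the root.
\end{proposition}

\begin{proof}
We number the pieces by counting sort and process them in this order. For each $P$, we record the top
pieces found so far which carry $P$, together with the atoms containing $P$. We reject if there are
three. For the next piece $i$, there are at most two candidates for $u(i)$, namely those recorded at a
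fixed member of $S_i$. We test each by scanning $S_i$. If none of them works, $i$ is a top piece.

In each component of the subgraph from Lemma~\ref{lem:sparse}, we set one variable to $0$, choosing a
top or pinned piece if there is one. We propagate its value by~\eqref{eq:pair} along a spanning tree.
Within a component, a solution of~\eqref{eq:pair} is unique up to adding $1$ to all variables. So if
the equations are solvable, we have found a solution.

Finally we check~\eqref{eq:single} and build the lists from the proof of Lemma~\ref{lem:equations}. For
each piece $i$, we check that its predecessor is the same in all lists containing $i$, and that all $P
\in S_i$ lie in one atom of this predecessor, if it exists. If all checks succeed, the lists define the
required arrangement. If some check fails, then $x$ is not a solution, so the equations are unsolvable
and we reject.
\end{proof}

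\section{Vertex Realizations} \label{sec:vertex}

In this section, the center is a single element of $X$ and no piece is pinned.

\subsection{Structural Results}

\begin{lemma} \label{lem:host}
In time $\Oh(N)$, we can either decide that $(X,\calP)$ has no vertex realization, or find a rooted
tree $T_0$ on $X$ with these properties.
\begin{enumerate}
\item[\rm(i)] Every $P \in \calP$ induces a subtree of $T_0$.
\item[\rm(ii)] If $z$ is a child of $y$, then some $P \in \calP$ contains $z$ and has $y$ as its
topmost element.
\end{enumerate}
\end{lemma}

\begin{proof}
Find a tree satisfying (i); if there is none, there is no realization. Root it anywhere. For a non-root
$z$, consider the sets containing both $z$ and its parent. There is at least one, since the system is
connected. Their topmost elements are proper ancestors of $z$, and the lowest of these elements belongs
to all the considered sets. Make it the new parent of $z$, simultaneously for all $z$.

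In the new tree, each element of a set $P$, except for the topmost one, still has its parent in $P$. So
(i) is preserved and the topmost elements do not change. Property (ii) holds by construction.
\end{proof}

Let $D_y$ consist of $y$ and its descendants in $T_0$. For a non-root $y$, let $S_y$ be the family of
the sets containing $y$ and its parent. By (i), these are exactly the sets which meet $D_y$ and are not
contained in it.

We define a set system $I_y$ on $D_y \cup \{y^*\}$, where $y^*$ is a new element standing for the rest
of $X$. Its sets are all $P \subseteq D_y$, and the sets $(P \cap D_y) \cup \{y^*\}$ for $P \in S_y$.
For the root $y$, let $I_y = (X,\calP)$.

By (ii), the sets contained in $D_z$ link all elements of $D_z$ together. Hence $D_z$ induces a subtree
in every realization of $I_z$, and also of $I_y$ when $y$ is the parent of $z$. In particular, $z^*$ is
a leaf in every realization of $I_z$. Each $P \in S_z$ gives a path starting at $z^*$, and we call its
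other end the \emph{far end} of $P$. Two sets of $S_z$ have the same far end if and only if they
coincide on $D_z$.

\heading{The Pieces of an Element.}
For $y \in X$, let $L$ be the family of the sets containing $y$. Each child $z$ of $y$ is a piece with
the support $S_z$, and its atoms are the classes of sets with equal $P \cap D_z$. If $y$ is not the
root, there is one more piece $y^*$, with the support $S_y$ and a single atom. We treat it as a child
with $D_{y^*}=\{y^*\}$ which is realized by a single edge.

The next lemma is a rooted form of the separator theorem of Monma and Wei~\cite{mw}.

\begin{lemma} \label{lem:vertex}
The system $I_y$ has a vertex realization if and only if $I_z$ has one for every child $z$ of $y$ and
the pieces of $y$ have an arrangement.
\end{lemma}

\begin{proof}
Let $T$ realize $I_y$, and root it at $y$. For a piece $z$, let $e_z$ be the edge leading from the
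subtree $D_z$ towards $y$. Each $P \in S_z$ contains $y$, so its path enters $D_z$ through $e_z$. Thus
$T[D_z]$ together with $e_z$ realizes $I_z$.

Now contract each subtree $D_z$ to a single vertex. We claim that the result is an arrangement with the
root $y$. Let $z'$ be a child of a piece $z$, and let $t \in D_z$ be the upper end of $e_{z'}$. Each $P
\in S_{z'}$ enters $D_z$ through $e_z$ and leaves it at $t$. So all these sets coincide on $D_z$, which
is (A1). Each $P \in L$ is contracted to a path containing the root, which gives (A2).

Conversely, take realizations $T_z$ of the pieces and an arrangement. If $z$ is a child of the root,
identify $z^*$ with $y$. If the parent of $z$ is a piece $w$, then by (A1) all sets of $S_z$ have the
same far end in $T_w$, and we identify $z^*$ with this far end. We get a tree on the ground set of
$I_y$. A set not containing $y$ lies in a single $D_z$, so it induces a path. By (A2), the parts of a
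set $P \in L$ are concatenated into at most two paths starting at $y$. So $P$ induces a path as well.
\end{proof}

\subsection{The Linear-Time Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We compute $T_0$ by Lemma~\ref{lem:host} and process it from the leaves to the root. For each processed
non-root $z$, we have a realization of $I_z$. We keep the neighbor of $z^*$ and the far end of every $P
\in S_z$. The edges inside $D_z$ have already been output and are never touched again.

To process $y$, we obtain the atoms of each child $z$ by grouping $S_z$ by far ends, and we run
Proposition~\ref{prop:arr}. If there is no arrangement, then by Lemma~\ref{lem:vertex} neither $I_y$
nor the system of any ancestor of $y$ is realizable, and we reject.

Otherwise we attach the pieces as in the proof of Lemma~\ref{lem:vertex}. Each child contributes one
output edge, and the attachment of the piece $y^*$ determines the neighbor of $y^*$. The two ends of $P
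\in S_y$ are the far ends of $P$ in the lowest pieces carrying $P$ in the two branches, with $y$ used
for a missing branch. One of them is $y^*$, and we store the other one.

Processing $y$ takes time $\Oh(|L| + \sum_z |S_z|)$, where $z$ ranges over the children of $y$. Both
$|L|$ and $|S_y|$ are at most the number of the sets containing $y$. So the total time is $\Oh(N)$.
\end{proof}

\section{Edge Realizations} \label{sec:edge}

The vertices of an edge realization are not named in the input, so we cannot use them as centers. Our
centers are subtrees whose shape is almost determined.

\subsection{Structural Results}

\heading{Levels and Bridges.}
Fix $P_0 \in \calP$ and measure distances from $P_0$ in the incidence graph. A set has \emph{level}
$\ell$ if its distance is $2\ell$, and an element has level $\ell$ if its distance is $2\ell+1$. A set
of level $\ell \ge 1$ contains only elements of levels $\ell-1$ and $\ell$, and at least one of level
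$\ell-1$. Each element of level $\ell$ belongs to some set of level $\ell$.

The only \emph{bridge} of level $0$ is $X$. For $\ell \ge 1$, restrict the incidence graph to the
vertices at distance at least $2\ell+1$. The elements of one component form a \emph{bridge of level}
$\ell$. For a bridge $B$ of level $\ell$, we use these terms.
\begin{itemize}
\item The \emph{core} $Z_B$ consists of the elements of $B$ of level $\ell$. It is non-empty.
\item The family $S_B$ consists of the sets of level $\ell$ meeting $B$. Their intersections with $B$
lie in $Z_B$ and cover it.
\item The \emph{inner sets} are the sets of level greater than $\ell$ meeting $B$. They are contained
in $B$. Those of level $\ell+1$ form the family $L_B$.
\item The \emph{children} of $B$ are the bridges of level $\ell+1$ contained in $B$. They partition $B
\setminus Z_B$.
\end{itemize}
For each child $B'$, we have $\emptyset \ne S_{B'} \subseteq L_B$. Each inner set of $B$ outside $L_B$
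is an inner set of a child. Each $P \in L_B$ has a non-empty \emph{trace} $P \cap Z_B$.

The cores and the child relation can be computed in time $\Oh(N)$, like the layering partition of a
graph~\cite{cd}. We proceed by decreasing $\ell \ge 1$. Take the elements of level $\ell$, the sets of
level $\ell+1$ and the bridges of level $\ell+1$. Join each of these sets to its elements of level
$\ell$ and to the bridges whose cores it meets. The components of this graph correspond to the bridges
of level $\ell$.

A \emph{rooted realization} of $B$ is a rooted tree with the edge set $B$ in which every inner set is a
path, and $P \cap B$ is a path starting at the root for every $P \in S_B$. We call the other end of
this path the \emph{far end} of $P$. Since $S_X=\{P_0\}$, the rooted realizations of $X$ are the edge
realizations of $(X,\calP)$ rooted at an end of $P_0$.

\heading{The Pieces of a Bridge.}
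We define a piece system on $L_B$. Each child $B'$ is a piece with the support $S_{B'}$, and its atoms
are the classes of sets with equal $P \cap B'$. A piece is pinned if it carries two sets with different
traces.

A \emph{core realization} of $B$ is a rooted tree with the edge set $Z_B$, together with a vertex
$f(u)$ for each top piece $u$, such that:
\begin{enumerate}
\item[(C1)] For every $P \in S_B$, the set $P \cap B$ is a path starting at the root.
\item[(C2)] For every $P \in L_B$, the trace of $P$ is a path.
\item[(C3)] The vertex $f(u)$ is an end of the trace of every set carried by $u$, and distinct top
pieces $u$ and $u'$ carrying a common set have $f(u) \ne f(u')$.
\end{enumerate}
These conditions do not mention any arrangement, so the two problems in the next lemma can be solved
independently.

\begin{lemma} \label{lem:edge}
A bridge $B$ has a rooted realization if and only if every child has one, the pieces of $B$ have a good
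arrangement, and $B$ has a core realization.
\end{lemma}

\begin{proof}
Let $T$ be a rooted realization of $B$. The core is a union of paths starting at the root, so it forms
a subtree containing the root, and (C1) and (C2) hold in it. Each child $B'$ is linked together by its
inner sets, so it forms a subtree too. Let $r(B')$ be its topmost vertex. The \emph{foot} of $B'$ is
the lowest vertex of the core on the path from the root to $r(B')$.

We define an arrangement. If $r(B')$ is a vertex of the core, then $B'$ is a child of $0$. Otherwise
its parent is the piece containing the edge just above $r(B')$. All pieces of one branch have the same
foot.

A set $P \in L_B$ consists of its trace and of two possibly empty \emph{tails}, which descend from the
two distinct ends of the trace. A piece $B'$ carrying $P$ has edges in only one tail, since otherwise
it would contain the trace. It meets this tail in a path starting at $r(B')$. Therefore $B'$, rooted at
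$r(B')$, is a rooted realization.

The first piece on a tail is a child of $0$, and every further piece is a child of the previous one.
This gives (A2). If $B''$ is the parent of $B'$, then each $P \in S_{B'}$ meets $B''$ in the path from
$r(B'')$ to $r(B')$. This gives (A1). Moreover, the foot of a piece carrying $P$ is an end of the trace
of $P$, and two pieces carrying $P$ have the same foot if and only if they lie in the same branch.

Top pieces carrying a common set lie in different branches, so their feet satisfy (C3). Finally, let
$i$ be pinned. Then $i$ and $u(i)$ both carry two sets with different traces, and their feet are common
ends of these two traces. Distinct paths in a tree share at most one end. So $i$ and $u(i)$ have the
same foot, and the arrangement is good.

For the converse, take a core realization, rooted realizations of the children, and a good arrangement.
By Proposition~\ref{prop:arr}, we may assume that all top pieces are children of $0$. We attach the
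root of the tree of each piece $i$ as follows.
\begin{itemize}
\item If $i$ is a top piece, we identify the root with $f(i)$.
\item If $i$ is another child of $0$, it is not in the branch of $u(i)$, so it is not pinned. Hence all
sets of $S_i$ have the same trace, and $f(u(i))$ is one of its ends. We use the other end.
\item If the parent of $i$ is a piece $j$, we use the common far end of the sets of $S_i$ in the tree of
$j$.
\end{itemize}
The result is a tree with the edge set $B$.

Suppose that two children $i$ and $j$ of $0$ carry $P$. We claim that they are attached to different
ends of its trace. For two top pieces this is (C3). If $i$ is not a top piece, then $u(i)$ is another
child of $0$ carrying $P$. So $j=u(i)$ by (A2), and the claim holds by construction.

By (A2), each $P \in L_B$ is thus its trace prolonged by at most one path at each end. The other inner
sets lie in the children, and the sets of $S_B$ are handled by (C1). So we have a rooted realization.
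\end{proof}

\subsection{Realizing the Core}

We first express (C3) by requiring certain further sets to be paths. Here a path is a non-empty set of
edges.

\begin{lemma} \label{lem:ends}
The following holds for paths in a tree.
\begin{enumerate}
\item[\rm(i)] Distinct paths $\pi$ and $\pi'$ share an end if and only if $\pi \sd \pi'$ is a path.
\item[\rm(ii)] Distinct paths $\pi_1,\dots,\pi_k$, where $k \ge 3$, have a common end if and only if
$\pi_1 \sd \pi_2 \sd \pi_3 \ne \emptyset$ and $\pi_s \sd \pi_t$ is a path whenever $s \le 3$ and $s<t$.
\item[\rm(iii)] Let $\rho$ and $\rho'$ be paths different from $\pi$, each sharing an end with $\pi$.
They share different ends of $\pi$ if and only if $\rho \ne \rho'$ and $\pi \sd \rho \sd \rho'$ is a
path or empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set of edges, consider the set of vertices of odd degree in it. This map commutes with $\sd$, and
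in a tree it is injective. So a set of edges is a path exactly when it has two odd vertices. This
gives~(i).

For (ii), view paths as pairs of ends. Three distinct pairwise intersecting pairs form a star or a
triangle, and they form a triangle exactly when their symmetric difference is empty. A pair meeting all
three pairs of a star contains its center.

For (iii), let $\pi$ have ends $a,b$, and let $\rho$ have ends $a,p$. If $\rho'$ has ends $b,q$, then
$\rho \ne \rho'$ and the odd vertices of $\pi \sd \rho \sd \rho'$ form the set $\{p\} \sd \{q\}$. If
$\rho' \ne \rho$ has ends $a,q$, there are four odd vertices $a,b,p,q$.
\end{proof}

Next we show that (C1) determines the core up to permutations inside paths.

\begin{lemma} \label{lem:rooted}
Let $\calR$ and $\calQ$ be families of non-empty subsets of $Z$, where $\calR$ covers $Z$. In linear
time, we can find a rooted tree with the edge set $Z$ in which the members of $\calR$ are paths
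starting at the root and the members of $\calQ$ are paths, or decide that there is none.
\end{lemma}

\begin{proof}
Let $c(e)$ be the number of members of $\calR$ containing $e$. Consider any tree satisfying the
condition for $\calR$. The value $c$ does not increase along downward paths. Suppose that $e'$ lies
just below $e$ and $c(e')=c(e)$. Then every member containing $e$ contains $e'$. Since $\calR$ covers
$Z$, no other edge lies just below $e$.

So the maximal downward paths with constant $c$, called \emph{segments}, partition $Z$, and their inner
vertices have degree two. All edges of a segment lie in the same members of $\calR$. Hence permuting
edges inside segments preserves the condition for $\calR$.

Sort $Z$ by non-increasing $c$, breaking ties arbitrarily, and list each member of $\calR$ in this
order. If we sort each segment in the same way, the edge just above $e$ becomes the predecessor of $e$
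in every list containing $e$. We therefore check that each $e$ has the same predecessor, or none, in
all its lists, and we reject otherwise. The predecessors define a rooted tree $T_1$. The trees
satisfying the condition for $\calR$ are exactly those obtained from $T_1$ by permuting edges inside
segments.

Let $\tau$ arise from $T_1$ by replacing each segment by one edge. For each $Q \in \calQ$, the segments
meeting $Q$ must form a path $\tau_Q$ in $\tau$. We check this in time $\Oh(|Q|)$ by counting odd
vertices. Given this, $Q$ is a path if and only if the following holds for every segment $\sigma$ of
$\tau_Q$: the set $Q \cap \sigma$ is consecutive in $\sigma$, and it reaches each end of $\sigma$ which
is an inner vertex of $\tau_Q$.

These conditions form one consecutive ones instance for each segment $\sigma$. Its ground set is
$\sigma$ with two new elements $a$ and $b$, standing for the two ends of $\sigma$. The sets $\sigma
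\cup \{a\}$ and $\sigma \cup \{b\}$ force $a$ and $b$ to the ends of the order. Each $Q$ meeting
$\sigma$ contributes the set $Q \cap \sigma$, enlarged by those of $a$ and $b$ which stand for inner
vertices of $\tau_Q$. The instances have linear total size, and we solve them by~\cite{bl}.
\end{proof}

Let $N_B = \sum_{P \in S_B} |P \cap B| + \sum_{P \in L_B} |P \cap Z_B| + \sum_{B'} |S_{B'}|$, where
$B'$ ranges over the children of $B$.

\begin{proposition} \label{prop:core}
Suppose that the top pieces of $B$ are known and each set is carried by at most two of them. Then we
can find a core realization, or decide that there is none, in time $\Oh(N_B)$.
\end{proposition}

\begin{proof}
We identify equal traces by sorting. For a top piece $u$, let $\calT(u)$ be the set of the distinct
traces of the sets carried by $u$. By the assumption,
\begin{equation} \label{eq:size}
\sum_u \sum_{\pi \in \calT(u)} |\pi| \le 2N_B.
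\end{equation}
The piece $u$ is pinned exactly when $|\calT(u)| \ge 2$. In this case, for $\pi \in \calT(u)$, let
$\rho(u,\pi)$ be a smallest member of $\calT(u) \setminus \{\pi\}$. We have $|\rho(u,\pi)| \le |\pi|$
for all but at most one $\pi \in \calT(u)$. So the total size of all $\rho(u,\pi)$ is $\Oh(N_B)$.

For each trace $\pi$, let $H_\pi$ be the graph on the top pieces $u$ with $\pi \in \calT(u)$, in which
two pieces are adjacent if they carry a common set with the trace $\pi$. These graphs have $\Oh(N_B)$
vertices and edges in total. Condition (C3) says that $f$ properly colors each $H_\pi$ by the two ends
of $\pi$. So we reject if some $H_\pi$ is not bipartite. Otherwise every component of $H_\pi$ has two
color classes, one of them possibly empty.

We claim that in a tree satisfying (C2), a function $f$ with (C3) exists if and only if the following
conditions hold.
\begin{enumerate}
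\item[(a)] For each top piece $u$, the paths of $\calT(u)$ have a common end.
\item[(b)] For each color class of each component of each $H_\pi$, the path $\pi$ and the paths
$\rho(u,\pi)$, for the pinned pieces $u$ of this class, have a common end.
\item[(c)] In each component of each $H_\pi$ with pinned pieces in both classes, fix one such piece $u$
and $u'$ from each class. Then $\rho(u,\pi)$ and $\rho(u',\pi)$ share different ends of $\pi$.
\end{enumerate}
Condition (a) is clearly necessary. If it holds, then for a pinned top piece $u$ the only choice of
$f(u)$ is the unique common end of $\calT(u)$. This is also the unique common end of $\pi$ and
$\rho(u,\pi)$. So (b) and (c) say exactly that these forced values are consistent with a proper
coloring of every component of every $H_\pi$. A top piece which is not pinned belongs to only one graph
$H_\pi$, so its value can then be chosen according to this coloring. This proves the claim.

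We translate (a), (b) and (c) by Lemma~\ref{lem:ends}. In each family of (a) and (b), we remove
repetitions and take $\pi_1,\pi_2,\pi_3$ to be its three smallest members; for a family of two members
we use part~(i). The resulting symmetric differences have total size at most six times the total size
of the family. The hypothesis of part~(iii) is guaranteed by (a).

Some of the resulting conditions do not depend on the tree, and we check them directly. The others
require certain sets to be paths. By~\eqref{eq:size} and the bound for $\rho(u,\pi)$, these sets have
total size $\Oh(N_B)$, and they are computed by marking within this time.

Let $\calQ$ consist of these sets and of all traces, and let $\calR = \{P \cap B \mid P \in S_B\}$. We
apply Lemma~\ref{lem:rooted}. If it returns a tree, we compute the ends of all traces and define $f$ as
in the proof of the claim.
\end{proof}

\subsection{The Linear-Time Algorithm}

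\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We compute the bridges and process them by decreasing level. For each processed bridge $B'$, we keep
the tree of its core and the far end of every $P \in S_{B'}$. This far end is a vertex of the core,
since $P \cap B' \subseteq Z_{B'}$.

To process $B$, we obtain the atoms of its children by grouping their sets by far ends, and we find the
pinned pieces by sorting the traces. We apply Proposition~\ref{prop:arr} and then
Proposition~\ref{prop:core}. If either of them fails, then by Lemma~\ref{lem:edge} neither $B$ nor any
of its ancestors has a rooted realization, and we reject. Otherwise we record for each child the vertex
with which its root is identified in the proof of Lemma~\ref{lem:edge}. At the end, one graph search
performs all recorded identifications.

The bridge $B$ is processed in time $\Oh(N_B)$. The cores partition $X$, so each incidence between a
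set and an element is counted in only one of the first two sums defining the numbers $N_B$. Also
$|S_{B'}| \le \sum_{P \in S_{B'}} |P \cap B'|$. Hence $\sum_B N_B \le 2N$.
\end{proof}

\section{Path Graphs and Network Matrices}

\heading{Partial Representations.}
We use the standard facts that a chordal graph has maximal cliques of total size $\Oh(n+m)$, and that
they can be listed in linear time from a perfect elimination ordering~\cite{rtl}.

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
We reject unless $G$ is chordal and each $K_t$ is a clique. The set $K_t$ is a clique exactly when its
first vertex in a perfect elimination ordering is adjacent to all the others. We group these tests by
the first vertex, so they take linear time.

By sorting, we find the \emph{missing} cliques, i.e., the maximal cliques different from all $K_t$. By
the Helly property of subtrees, each maximal clique is the set of vertices using some node of a
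representation. So we reject if a missing clique meets $W$.

Let $X$ consist of the nodes of $T'$ and of one new node $t$ for each missing clique, which we also
denote by $K_t$. Let $\calP$ consist of the sets $\{t \in X \mid v \in K_t\}$ for $v \in V(G)$, and of
the edges of $T'$ viewed as two-element sets. A vertex realization of $(X,\calP)$ is a solution of
\aext.

Conversely, take a solution, and let $K_t$ denote the set of vertices using $t$ for all its nodes $t$.
While some node $t$ outside $T'$ has a neighbor $t'$ with $K_t \subseteq K_{t'}$, contract $t$ into
$t'$. This again gives a solution. If $K_t \subseteq K_{t''}$ for some other node $t''$, then $K_t$ is
also contained in the set of the neighbor of $t$ towards $t''$. So when the process stops, the nodes
outside $T'$ correspond bijectively to the missing cliques, and we have a vertex realization of
$(X,\calP)$. It remains to apply Theorem~\ref{thm:vertex}.
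\end{proof}

\heading{Orientations.}
Take an oriented tree and a family of paths in it, each traversed in a chosen direction. Their
\emph{network matrix} has a row for each edge and a column for each path. The entry is $+1$ if the path
uses the edge forwards, $-1$ if backwards, and $0$ otherwise. Trivial paths give zero columns. Network
matrices are totally unimodular~\cite{schrijver}. By Camion's theorem~\cite{camion,truemper}, two
totally unimodular matrices with the same support differ only by multiplying some rows and columns by
$-1$. Whether two matrices differ in this way is decided by one search of the bipartite graph of their
support.

\begin{proof}[Proof of Corollary~\ref{cor:network}]
The claim for matroids is Theorem~\ref{thm:edge}. For network matrices, find an edge realization of the
supports of the non-zero columns of $A$; if there is none, reject. Orient its edges and paths
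arbitrarily, and compute their network matrix $A'$. Multiplying a row or a column by $-1$ corresponds
to reversing an edge or a path. So by Camion's theorem, $A$ is a network matrix if and only if it
arises from $A'$ by such multiplications.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
For path graphs, apply Corollary~\ref{cor:ext} with $T'$ and $W$ empty. Let $(X,\calP)$ be the system
from its proof. The contractions used there preserve directed paths. So $G$ is a directed path graph if
and only if some vertex realization of $(X,\calP)$ can be oriented so that all the paths are directed.

In that case every vertex realization can be so oriented, as was shown in~\cite{cglt}; here is a short
argument. In any vertex realization, the number of edges lying in all sets of a non-empty subfamily
$\calP' \subseteq \calP$ is $\max\{|\bigcap \calP'|-1,0\}$. By inclusion and exclusion, the incidence
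matrix $A$ of edges and paths is the same for all realizations, up to the order of rows. If one
realization can be oriented, then $A$ is a network matrix. By Camion's theorem, the edges and paths of
any other realization can then be directed so that their network matrix is $A$. Thus it suffices to
test the realization we found, as in the previous proof.
\end{proof}

In particular, the problems $\textsc{Recog}^*(\textsf{PATH},\textsc{Add})$ and
$\textsc{Recog}^*(\textsf{PATH},\textsc{Both})$ of~\cite{kkos}, which are equivalent to recognition,
can be solved in time $\Oh(n+m)$.

\section{Conclusions}

We have shown that a family of sets can be realized by paths in a tree in linear time, whether the
elements are the vertices or the edges of the tree. We close with three questions.

Our algorithms construct a representation when one exists, but they give no forbidden substructure
otherwise. The minimal obstructions are known both for path graphs~\cite{lmp} and for graphic
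matroids~\cite{truemper}.

\begin{problem}
Can a minimal forbidden induced subgraph for path graphs, or an excluded minor for graphic matroids, be
found in linear time?
\end{problem}

Corollary~\ref{cor:ext} encodes the edges of $T'$ by two-element sets. This does not work for the type
\textsc{Both} of~\cite{kkos}, in which these edges may also be subdivided.

\begin{problem}
What is the complexity of \aext\ when $T$ only has to contain a subdivision of $T'$?
\end{problem}

Both of our decompositions need the whole input in advance, while PQ-trees accept the sets one at a
time.

\begin{problem}
Can \vreal\ and \ereal\ be decided online, after each newly given set, in linear total time?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ahu} Aho, A.V., Hopcroft, J.E., Ullman, J.D.: The Design and Analysis of Computer Algorithms.
Addison-Wesley (1974)

\bibitem{ab} Apollonio, N., Balzotti, L.: Two new characterizations of path graphs. Discrete Math.
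\textbf{346}, 113596 (2023)

\bibitem{balzotti} Balzotti, L.: Simpler and unified recognition algorithm for path graphs and directed
path graphs. arXiv:2012.08476

\bibitem{bf} Bender, M.A., Farach-Colton, M.: The LCA problem revisited. In: LATIN 2000, LNCS 1776,
pp. 88--94 (2000)

\bibitem{bc} Bixby, R.E., Cunningham, W.H.: Converting linear programs to network problems. Math. Oper.
Res. \textbf{5}, 321--357 (1980)

\bibitem{bw} Bixby, R.E., Wagner, D.K.: An almost linear-time algorithm for graph realization. Math.
Oper. Res. \textbf{13}, 99--123 (1988)

\bibitem{bl} Booth, K.S., Lueker, G.S.: Testing for the consecutive ones property, interval graphs, and
graph planarity using PQ-tree algorithms. J. Comput. Syst. Sci. \textbf{13}, 335--379 (1976)

\bibitem{bcps} Brandes, U., Cornelsen, S., Pampel, B., Sallaberry, A.: Path-based supports for
hypergraphs. J. Discrete Algorithms \textbf{14}, 248--261 (2012)

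\bibitem{camion} Camion, P.: Characterization of totally unimodular matrices. Proc. Amer. Math. Soc.
\textbf{16}, 1068--1073 (1965)

\bibitem{chaplick} Chaplick, S.: Path Graphs and PR-trees. Ph.D. thesis, University of Toronto (2012)

\bibitem{cghk} Chaplick, S., Golovach, P.A., Hartmann, T.A., Knop, D.: Recognizing proper tree-graphs.
In: IPEC 2020, LIPIcs 180, pp. 8:1--8:15 (2020)

\bibitem{cglt} Chaplick, S., Gutierrez, M., L\'ev\^eque, B., Tondato, S.B.: From path graphs to
directed path graphs. In: WG 2010, LNCS 6410, pp. 256--265 (2010)

\bibitem{ctvz} Chaplick, S., T\"opfer, M., Voborn\'{\i}k, J., Zeman, P.: On $H$-topological
intersection graphs. arXiv:1608.02389

\bibitem{charbit} Charbit, P., Habib, M., Limouzy, V., de Montgolfier, F., Raffinot, M., Rao, M.: A
note on computing set overlap classes. Inf. Process. Lett. \textbf{108}, 186--191 (2008)

\bibitem{cd} Chepoi, V., Dragan, F.: A note on distance approximating trees in graphs. European J.
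Combin. \textbf{21}, 761--766 (2000)

\bibitem{dahlhaus} Dahlhaus, E.: Parallel algorithms for hierarchical clustering and applications to
split decomposition and parity graph recognition. J. Algorithms \textbf{36}, 205--240 (2000)

\bibitem{db} Dahlhaus, E., Bailey, G.: Recognition of path graphs in linear time. In: Fifth Italian
Conference on Theoretical Computer Science, pp. 201--210. World Scientific (1996)

\bibitem{dietz} Dietz, P.F.: Intersection Graph Algorithms. Ph.D. thesis, Cornell University (1984)

\bibitem{fujishige} Fujishige, S.: An efficient PQ-graph algorithm for solving the graph-realization
problem. J. Comput. Syst. Sci. \textbf{21}, 63--86 (1980)

\bibitem{gavril} Gavril, F.: A recognition algorithm for the intersection graphs of paths in trees.
Discrete Math. \textbf{23}, 211--227 (1978)

\bibitem{kkos} Klav\'{\i}k, P., Kratochv\'{\i}l, J., Otachi, Y., Saitoh, T.: Extending partial
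representations of subclasses of chordal graphs. Theoret. Comput. Sci. \textbf{576}, 85--101 (2015).
arXiv:1207.0255

\bibitem{kkv} Klav\'{\i}k, P., Kratochv\'{\i}l, J., Vysko\v{c}il, T.: Extending partial representations
of interval graphs. In: TAMC 2011, LNCS 6648, pp. 276--285 (2011)

\bibitem{lmp} L\'ev\^eque, B., Maffray, F., Preissmann, M.: Characterizing path graphs by forbidden
induced subgraphs. J. Graph Theory \textbf{62}, 369--384 (2009)

\bibitem{mw} Monma, C.L., Wei, V.K.: Intersection graphs of paths in a tree. J. Combin. Theory Ser. B
\textbf{41}, 141--181 (1986)

\bibitem{rtl} Rose, D.J., Tarjan, R.E., Lueker, G.S.: Algorithmic aspects of vertex elimination on
graphs. SIAM J. Comput. \textbf{5}, 266--283 (1976)

\bibitem{schaffer} Sch\"affer, A.A.: A faster algorithm to recognize undirected path graphs. Discrete
Appl. Math. \textbf{43}, 261--295 (1993)

\bibitem{schrijver} Schrijver, A.: Theory of Linear and Integer Programming. Wiley (1986)

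\bibitem{sw} Swaminathan, R., Wagner, D.K.: On the consecutive-retrieval problem. SIAM J. Comput.
\textbf{23}, 398--414 (1994)

\bibitem{ty} Tarjan, R.E., Yannakakis, M.: Simple linear-time algorithms to test chordality of graphs,
test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. SIAM J. Comput.
\textbf{13}, 566--579 (1984)

\bibitem{truemper} Truemper, K.: Matroid Decomposition. Academic Press (1992)

\bibitem{tutte} Tutte, W.T.: An algorithm for determining whether a given binary matroid is graphic.
Proc. Amer. Math. Soc. \textbf{11}, 905--917 (1960)

\end{thebibliography}

\end{document}
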